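\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\T{\mathbb T}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cW{\mathcal W}\def\cD{\mathcal D}
\def\cK{\mathcal K}\def\cN{\mathcal N}
\def\ba{\mathbf a}\def\bb{\mathbf b}\def\bff{\mathbf f}\def\bp{\mathbf p}
\def\bu{\mathbf u}\def\bv{\mathbf v}\def\bw{\mathbf w}\def\bx{\mathbf x}
\def\by{\mathbf y}\def\bz{\mathbf z}\def\be{\mathbf e}\def\bzero{\mathbf 0}
\def\bxi{{\boldsymbol\xi}}\def\bgam{{\boldsymbol\gamma}}
\def\bdel{{\boldsymbol\delta}}\def\balp{{\boldsymbol\alpha}}
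\def\bzet{{\boldsymbol\zeta}}\def\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\vol}{vol}

\title[An exact criterion for multiplicative approximation on manifolds]
{An Exact Convergence Criterion for Multiplicative Diophantine Approximation on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83; 11J20; 11H06}
\keywords{Multiplicative Diophantine approximation, affine subspaces, inheritance, quantitative non-divergence}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a smooth manifold, non-degenerate in its affine hull, to satisfy the convergence half of Gallagher's theorem for every inhomogeneous shift. For affine subspaces the condition is the convergence of one explicit series. The same is true when the hull is a hyperplane on which no coordinate is constant, and there the condition is also necessary for homogeneous approximation. In codimension two we show that the property, unlike strong extremality, need not pass from a subspace to its non-degenerate submanifolds. These results extend theorems of Chow, Srivastava, Technau and Yu to the critical Diophantine exponent, and contain their conjecture on relatively non-degenerate manifolds.
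\end{abstract}
\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}

\subsubsection{Multiplicative approximation}
Fix $n\ge2$ and put $N=n+1$. For $\by\in\R^n$ write $\Pi(\by)=\|y_1\|\cdots\|y_n\|$, where $\|\cdot\|$ is the distance to $\Z$. Given $\psi:\N\to[0,\infty)$ and a shift $\bgam\in\R^n$, let
\[
\cW(\psi,\bgam)=\{\bx\in\R^n:\Pi(q\bx-\bgam)<\psi(q)\text{ for infinitely many }q\in\N\}.
\]
Call $\psi$ \emph{convergent} if it is non-increasing and $\sum_q\psi(q)(\log q)^{n-1}<\infty$. Then $\cW(\psi,\bgam)$ is Lebesgue null. This is the easy half of Gallagher's theorem \cite{Gal}. On a submanifold it is no longer easy, and it can be false.

\subsubsection{Approximation on manifolds}
Kleinbock and Margulis \cite{KM} proved that non-degenerate manifolds are strongly extremal, which is the case $\psi(q)=q^{-1-\eps}$, $\bgam=\bzero$. Kleinbock \cite{Kle03} showed that an analytic manifold is strongly extremal if and only if its affine hull is. For general $\psi$, planar curves were treated by Badziahin and Levesley \cite{BL} and planar lines by Huang \cite{Hua}. All non-degenerate manifolds were treated by Chow, Srivastava, Technau and Yu \cite[Theorem 1.5]{CSTY}, and independently by Beresnevich, Datta and Yang \cite{BDY}.

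The paper \cite{CSTY} also covers affine subspaces satisfying its `Hypothesis D', and conjectures the same conclusion for their non-degenerate submanifolds \cite[Theorem 1.7 and Conjecture 1.9]{CSTY}. Hypothesis D asks for general position, and for a Diophantine exponent to lie strictly below a critical value. Above that value the conclusion fails. At the critical value, exponents no longer decide the matter. In the analogous simultaneous problem, Huang \cite{Hua} located the threshold for subspaces between two powers of a logarithm. Our purpose is to find the exact multiplicative threshold, for curved as well as flat manifolds.

\subsection{Main results}
Let $\cL=\ba_0+\R\ba_1+\dots+\R\ba_d\subseteq\R^n$ have dimension $d\ge1$. A smooth manifold $\cM\subseteq\cL$ is \emph{non-degenerate in $\cL$} if, at almost every point, the partial derivatives of positive order of a chart span $\cL-\ba_0$. Every connected analytic manifold of positive dimension is non-degenerate in its affine hull.

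\begin{definition}
The manifold $\cM$ is \emph{convergent Gallagher} if $\cW(\psi,\bzero)$ is null in $\cM$ for every convergent $\psi$. It is \emph{inhomogeneously convergent Gallagher} if the same holds for $\cW(\psi,\bgam)$, for every $\bgam\in\R^n$.
\end{definition}

For $\bxi\in\Z^n$ put
\[
H(\bxi)=\prod_{i\le n}\max(1,|\xi_i|),\qquad
\rho(\bxi)=\max\big(\|\bxi\cdot\ba_0\|,|\bxi\cdot\ba_1|,\dots,|\bxi\cdot\ba_d|\big).
\]
Another parametrisation of $\cL$ changes $\rho$ by a bounded factor.

\begin{definition}
The subspace $\cL$ is \emph{oblique} if no coordinate is constant on it. For $A\in\R$, it satisfies \emph{Hypothesis $L(A)$} if
\[
H(\bxi)\rho(\bxi)\gg(\log 2H(\bxi))^A\qquad(\bzero\ne\bxi\in\Z^n).
\]
A convergent $\psi$ is \emph{regular} if $q^{1/2}\psi(q)$ is non-increasing and $\psi(q)\ge q^{-1}(\log3q)^{-N}$.
\end{definition}

Every convergent function is dominated by a regular one. Writing $\log_+=\max(\log,0)$, define
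\begin{equation}\label{series}
\Sigma_\psi(\bx)=\sum_{t\ge1}2^t\psi(2^t)
\sum_{\substack{\bxi\in\Z^n,\ \rho(\bxi)\le1\\ \|\bxi\cdot\bx\|\le2^{-t}}}
\log_+^{n-1}\frac1{H(\bxi)\psi(2^t)}.
\end{equation}
The vector $\bxi=\bzero$ contributes Gallagher's series, in condensed form.

\begin{theorem}\label{main}
Let $\cM$ be non-degenerate in $\cL$.
\begin{enumerate}
\item[(a)] Suppose that $\cL$ is oblique and satisfies $L(-n(n-1))$, and let $\psi$ be regular. Then for every $\bgam\in\R^n$, up to a null subset of $\cM$,
\[
\cM\cap\cW(\psi,\bgam)\subseteq\{\bx\in\cM:\Sigma_\psi(\bx)=\infty\}.
\]
For a dense set of $\bgam$, the two sides are equal up to a null set.
\item[(b)] The manifold $\cM$ is inhomogeneously convergent Gallagher if and only if $\cL$ is oblique, $\cL$ satisfies $L(-n(n-1))$, and $\Sigma_\psi<\infty$ almost everywhere on $\cM$ for every regular $\psi$.
\end{enumerate}
\end{theorem}

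\begin{corollary}\label{logs}
Let $\cM$ be non-degenerate in $\cL$. If $\cL$ satisfies $L(2N^4)$, then $\cM$ is inhomogeneously convergent Gallagher. If $\cM$ is convergent Gallagher, then $\cL$ satisfies $L(-n(n-1))$.
\end{corollary}

Hypothesis D implies $L(A)$ for every $A$. So the corollary already contains both main theorems and the conjecture of \cite{CSTY}, with an arbitrary shift. In two cases the exact criterion reduces to a numerical series.

\begin{theorem}\label{flat}
Let $\cL$ be any affine subspace of positive dimension. Let $X_t$ be the least $X$ for which at least $t^{n-1}$ non-zero $\bxi\in\Z^n$ satisfy $\rho(\bxi)\le2^{-t}$ and $H(\bxi)\le X$, with $X_t=\infty$ if there is no such $X$. Then $\cL$ is inhomogeneously convergent Gallagher if and only if
\[
\sum_{t\ge1}\frac{2^tt^{n-1}}{X_t}<\infty.
\]
\end{theorem}

After permuting coordinates, an oblique hyperplane has an equation
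\begin{equation}\label{hyp}
x_1=\alpha_1+\alpha_2x_2+\dots+\alpha_rx_r,\qquad 2\le r\le n,\quad \alpha_2\cdots\alpha_r\ne0.
\end{equation}
Write $\|h\balp\|=\max_{i\le r}\|h\alpha_i\|$.

\begin{theorem}\label{codim1}
Let $\cM$ be non-degenerate in the hyperplane \eqref{hyp}. Then $\cM$ is convergent Gallagher if and only if
\begin{equation}\label{hypseries}
\sum_{h\ge1}\frac1{h^r(\log2h)^{r(n-1)}\|h\balp\|}<\infty.
\end{equation}
In that case it is inhomogeneously convergent Gallagher.
\end{theorem}

In view of this and of Kleinbock's theorem, one might expect that the property always depends on the affine hull alone. It does not.

\begin{theorem}\label{counter}
For every $n\ge6$ there are real polynomials $P_1,P_2$ of degree at most $n-2$, and a convergent $\psi$, such that the whole curve
\[
\{(s,s^2,\dots,s^{n-2},P_1(s),P_2(s)):0\le s\le1\}
\]
lies in $\cW(\psi,\bzero)$, while its affine hull is inhomogeneously convergent Gallagher.
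\end{theorem}

\subsection{Further remarks and open problems}
Kleinbock \cite[\S6]{Kle08} asked whether the dividing line in a Khintchine-type theorem is inherited by non-degenerate submanifolds of a subspace. Theorem \ref{counter} answers the version of this question for Gallagher's theorem in the negative. It also shows that no condition on $\cL$ alone can replace the one in Theorem \ref{main}(b).

Our proofs of necessity in Theorems \ref{main} and \ref{flat} use a shift. We have not decided whether, for an oblique hull of codimension at least two, the homogeneous property implies the inhomogeneous one.

\begin{rem}
Monotonicity cannot be dropped under Hypothesis D, which answers the flat half of \cite[Question 1.11]{CSTY}. The line $\{(x,x+\sqrt2)\}$ satisfies that hypothesis. Let $q_j$ be the continued fraction denominators of $\sqrt2$, and let $K_j=\lfloor\sqrt{q_j}\rfloor$. Every $x$ admits $1\le k\le K_j$ with $\|kq_jx\|\le1/K_j$, and then $\|kq_j(x+\sqrt2)\|\le2/K_j$. So the line lies in $\cW(\psi,\bzero)$ for $\psi=\sum_j3K_j^{-2}1_{\{q_j,2q_j,\dots,K_jq_j\}}$, although $\sum\psi(q)\log q<\infty$. For a related failure in simultaneous approximation, see Jiang \cite{Jia}.
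\end{rem}

\subsection{Organisation}
After an outline in \S\ref{outline} and preparations in \S\ref{prep}, we prove Theorem \ref{main} and Corollary \ref{logs} in \S\ref{proofmain}. Theorems \ref{flat}, \ref{codim1} and \ref{counter} are proved in \S\ref{secflat}, \S\ref{sechyp} and \S\ref{seccounter}. Appendix \ref{fibring} contains the reduction to curves.

\subsection{Notation}
Implied constants may depend on $n$, on $\cL$ and on the curve under discussion. We write $|\cdot|$ for the supremum norm of a vector and for the Lebesgue measure of a subset of $\R$, and $|\cdot|_2$ for the Euclidean norm. For $\bv=(\xi_0,\bxi)\in\R^N$ put $\phi_\bv(\bx)=\xi_0+\bxi\cdot\bx$. If $\rho(\bxi)<1/2$, the \emph{lift} of $\bxi$ is the vector $\bv=(\xi_0,\bxi)\in\Z^N$ with $|\phi_\bv(\ba_0)|<1/2$.

We often use the Abel--Dini theorem: if $a_j\ge0$, $\sum a_j=\infty$ and $A_j=1+a_1+\dots+a_j$, then $\sum a_j/A_j$ diverges and $\sum a_j/A_j^{1+\eps}$ converges.

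\section{Outline of the proofs}\label{outline}
For the upper bound we count lattice points in thin tubes along the tangent lines of a curve, and discard an exceptional set by quantitative non-divergence. This scheme is due to Beresnevich and Yang \cite{BY}, and a Fourier-analytic version is used in \cite{CSTY}. At the critical exponent the whole curve may be exceptional. We therefore isolate one sublattice responsible for this, in the spirit of the Harder--Narasimhan filtrations of \cite{BS}, and apply non-divergence to the quotient. The sublattice is controlled through its shortest vector. That sublattices of higher rank impose no further condition was shown, for extremality, by Huang and by Simmons; see \cite{Hua}. The surviving vectors produce \eqref{series}.

For the lower bound we must decorrelate many boxes of different shapes at the same scale. We draw the shift at random from a long progression along $\cL$. This preserves the terms of \eqref{series}, and reduces the second moment to an inhomogeneous first moment, which we have already bounded. The set of successful shifts is equidistributed, so shifts chosen at different scales can be merged into one.

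In Theorem \ref{counter}, the subspace $\cL$ is very close to a sequence of rational subspaces. Each of them nearly meets $\cL$ along an osculating hyperplane of the curve. A thin slab around that hyperplane has little measure in $\cL$, but contains a long arc of the curve.

\section{Preparations}\label{prep}

\subsection{Diophantine hypothesis}

\begin{lemma}\label{major}
Let $Q_j\ge1$ and $\beta_j\ge0$ satisfy $\sum_jQ_j\beta_j(\log2Q_j)^{n-1}<\infty$. Then there is a regular $\psi$ with $\psi(q)>\beta_j$ for all $j$ and all $q\le Q_j$. If $\min_{q\le Q_j}\Pi(q\bx)\le\beta_j$ for infinitely many $j$, then $\bx\in\cW(\psi,\bzero)$.
\end{lemma}

\begin{proof}
Take $\psi(q)=q^{-1}(\log3q)^{-N}+\sum_{Q_j\ge q}\beta_j(Q_j/q)^{1/2}$. If the minimising $q$ do not tend to infinity then, as $\beta_j\to0$, some $q$ has $\Pi(q\bx)=0$. All of its multiples are then solutions.
\end{proof}

Applying this to the pairs $(2^{j+1},\psi(2^j))$ shows that every convergent $\psi$ has a regular majorant.

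\begin{lemma}\label{necessary}
\begin{enumerate}
\item[(i)] Hypothesis D of \cite{CSTY} implies $L(A)$ for all $A$. If $L(A)$ holds for some $A>0$, then $\cL$ is oblique.
\item[(ii)] If $\cL$ is not oblique and $\psi>0$, then $\cL\subseteq\cW(\psi,\bgam)$ for some $\bgam$.
\item[(iii)] If $L(-n(n-1))$ fails, then $\cL\subseteq\cW(\psi,\bzero)$ for some regular $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\bxi\ne\bzero$ with $\rho(\bxi)$ small. Parametrise $\cL$ by the $d$ coordinates in which $\bxi$ is largest, and let $\bzet\ne\bzero$ consist of the other entries of $\bxi$. Apply Hypothesis D with $T=H(\bzet)$ and $T^{\sigma_2}=|\bzet|$. For a fixed $\tau<1$, this gives $\rho(\bxi)\gg(H(\bzet)|\bzet|^d)^{-\tau}\ge H(\bxi)^{-\tau}$. If $x_1=\alpha$ on $\cL$, then $H(h\be_1)\rho(h\be_1)=h\|h\alpha\|\le1$ infinitely often, so $L(A)$ fails for $A>0$.

(ii) If $x_1=\alpha$ on $\cL$, then Baire's theorem, applied in the closure of $\N\alpha$ modulo $1$, gives $\gamma_1$ with $\|q\alpha-\gamma_1\|<\psi(q)$ infinitely often.

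(iii) For each large $j$ there is $\bxi\ne\bzero$ with $H\rho(\bxi)\le\lambda^n$, where $H=H(\bxi)$ and $\lambda=4^{-j}(\log2H)^{1-n}$. Say its non-zero entries are $\xi_1,\dots,\xi_r$, and let $\bv$ be its lift. The integer solutions of $\xi_0q+\xi_1p_1+\dots+\xi_rp_r=0$ project onto a lattice of vectors $(q,p_2,\dots,p_r)$, of index at most $|\xi_1|$ in $\Z^r$. Let $\bx\in\cL$. Minkowski's theorem gives a solution with
\[
1\le q\le Q_j:=H\lambda^{1-r},\qquad|qx_i-p_i|\le\lambda/|\xi_i|\quad(2\le i\le r).
\]
Since $\sum_{i\le r}\xi_i(qx_i-p_i)=q\phi_\bv(\bx)\ll_\bx Q_j\rho(\bxi)\le\lambda$, we also have $|qx_1-p_1|\ll_\bx\lambda/|\xi_1|$. Hence $\Pi(q\bx)\le\beta_j:=2^j\lambda^r/H$ for large $j$. As $Q_j\beta_j(\log2Q_j)^{n-1}\ll2^{-j}j^{n-1}$, Lemma \ref{major} applies.
\end{proof}

\subsection{Counting on tori}
Let $\cL$ be oblique. Choose a basis $\bb_1,\dots,\bb_d$ of $\cL-\ba_0$ such that $\bb_1$ has no zero entry. For $Y\ge1$, let $\nu_Y$ be the law on $\T^n=\R^n/\Z^n$ of
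\[
\sigma\ba_0+\tau_1\bb_1+\dots+\tau_d\bb_d,
\]
where $\sigma\in\Z\cap[-Y,Y]$ and $\tau_k\in[-Y,Y]$ are independent and uniform. Below, $\beta_0>0$ is a small constant.

\begin{lemma}\label{remez}
For $\by\in\R^n$, $0<\beta\le\beta_0$ and $0<\eps\le1$,
\[
\nu_Y\{\bgam:\Pi(\by-\bgam)<\eps\beta\}\ll\eps^{1/n}\,\nu_Y\{\bgam:\Pi(\by-\bgam)<\beta\}.
\]
\end{lemma}

\begin{proof}
Fix all variables except $\tau_1$, and cut its range into short intervals of length $\asymp1$. On each of them $\Pi\le|P|\le2^n\Pi$ for a polynomial $P(\tau_1)$ of degree $n$ with leading coefficient $\gg1$. Thus $\sup|P|>\beta_0$ there, and $|P|$ has supremum $\beta$ on each component of $\{|P|<\beta\}$. Apply Remez's inequality on each component.
\end{proof}

Let $\cD(\beta)$ be the set of $\bdel\in\{1,\frac12,\frac14,\dots\}^n$ with $2^n\beta\le\delta_1\cdots\delta_n<2^{n+1}\beta$. The boxes $\mathrm B(\bdel)=\prod_i[-\delta_i,\delta_i]$, for $\bdel\in\cD(\beta)$, cover $\{\Pi<\beta\}$ modulo $\Z^n$. For $Q,Y\ge1$ and $\bx\in\R^n$, put
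\[
\Xi(\bdel)=\{\bxi\in\Z^n:|\xi_i|\le1/\delta_i\ \forall i,\ \ \|\bxi\cdot\bx\|\le1/Q,\ \ \rho(\bxi)\le1/Y\}
\]
and
\[
m(Q,\beta,\bx,Y)=Q\beta\sum_{\bdel\in\cD(\beta)}\#\Xi(\bdel).
\]
Multiplying the bounds that define $\Xi(\bdel)$ by constants changes its cardinality by a bounded factor: cut the ranges into $O(1)$ cells and take differences within a cell. We call this \emph{doubling}.

\begin{lemma}\label{dual}
Uniformly for $0<\beta\le\beta_0$,
\begin{align*}
m(Q,\beta,\bx,Y)&\asymp Q\beta\sum_{\substack{\|\bxi\cdot\bx\|\le1/Q\\ \rho(\bxi)\le1/Y}}\log_+^{n-1}\frac1{H(\bxi)\beta}
\asymp\sum_{|q|\le Q}\nu_Y\{\bgam:\Pi(q\bx-\bgam)<\beta\}.
\end{align*}
The last sum remains $O(m)$ if a fixed vector is added to $q\bx$. Up to a constant factor, $m$ is non-decreasing in $\beta$. Multiplying $Q$, $\beta$ or $Y$ by a constant changes $m$ by a bounded factor.
\end{lemma}

\begin{proof}
Put $\ell=\log_+^{n-1}(1/(H(\bxi)\beta))$. The inequalities $|\xi_i|\le1/\delta_i$ hold for $O(\ell)$ vectors $\bdel\in\cD(\beta)$, and the inequalities $|\xi_i|\le8^n/\delta_i$ hold for $\gg\ell$ of them. With doubling, this gives the first estimate.

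Next, for $\bdel\in(0,1]^n$,
\begin{equation}\label{onebox}
\sum_{|q|\le Q}\nu_Y\{\bgam:q\bx-\bgam\in\mathrm B(\bdel)+\Z^n\}\asymp Q\delta_1\cdots\delta_n\#\Xi(\bdel).
\end{equation}
For the upper bound, majorise the indicator functions of $\mathrm B(\bdel)$ and of the ranges of $q,\sigma,\tau_k$ by Fej\'er kernels, and apply Poisson summation. Only frequencies in a bounded enlargement of $\Xi(\bdel)$ survive, and each contributes $O(Q\delta_1\cdots\delta_n)$. This is unaffected by translating the box. For the lower bound, minorise by tent functions. All frequencies then contribute non-negatively, and those in a bounded contraction of $\Xi(\bdel)$ contribute $\gg Q\delta_1\cdots\delta_n$. Doubling gives \eqref{onebox}.

Summing over $\cD(\beta)$ bounds the last sum of the lemma by $O(m)$. Conversely, modulo $\Z^n$ a point $\by$ lies in $O(\log_+^{n-1}(\beta/\Pi(\by)))$ of the boxes $\mathrm B(\bdel/8)$ with $\bdel\in\cD(\beta)$. So \eqref{onebox} and Lemma \ref{remez} give the reverse bound.

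Monotonicity in $\beta$ follows. The injection $\bdel\mapsto(\delta_1/2,\delta_2,\dots,\delta_n)$ shows that halving $\beta$ at most halves $m$. The assertions about $Q$ and $Y$ are doubling.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}
By Lemmas \ref{major} and \ref{necessary}, part (b) follows from part (a). So in this section $\cL$ is oblique and satisfies $L(-n(n-1))$, and $\psi$ is regular.

\subsection{A model class of curves}
A function $g$ is \emph{$(C,\alpha)$-good} on an interval if
\[
|\{s\in J:|g(s)|<\eps\sup\nolimits_J|g|\}|\le C\eps^\alpha|J|
\]
for all subintervals $J$ and all $\eps>0$. Let $I=[0,1]$, and let $\tilde I$ be its concentric dilate by $3^N$. A smooth map $\bff:\tilde I\to\cM$ is a \emph{model curve} if, for some $C$:
\begin{enumerate}
\item[(M1)] $\bff(I)$ has affine hull $\cL$, and no $f_i'$ has a zero;
\item[(M2)] $\phi\circ\bff$ is $(C,1/k)$-good whenever $\phi$ is an affine function of $k\ge1$ of the coordinates;
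\item[(M3)] the Wronskian of $\phi_1\circ\bff$ and $\phi_2\circ\bff$ is $(C,1/(2n))$-good for all affine $\phi_1,\phi_2$.
\end{enumerate}

\begin{lemma}\label{fibre}
A Borel set $E\subseteq\cM$ is null if $I\cap\bff^{-1}(E)$ is null for every model curve $\bff$.
\end{lemma}

The proof is in Appendix \ref{fibring}. Fix a model curve. By (M1) and the equivalence of norms on the affine functions on $\cL$,
\begin{equation}\label{sup}
\sup\nolimits_I|\phi_\bv\circ\bff|\gg\rho(\bxi)\qquad(\bv=(\xi_0,\bxi)\in\Z^N).
\end{equation}

\subsection{Quantitative non-divergence}
For a matrix-valued function $h$ and a sublattice $\Gamma$, let $\ell_\Gamma(s)$ be the covolume of $h(s)\Gamma$ in its span, with $\ell_{\{\bzero\}}=1$. We use the following case of \cite[Theorem 2.2]{Kle08}.

\begin{theorem}[Kleinbock]\label{qnd}
Let $k\le N$ and $\varrho>0$, and let $h:\tilde I\to\mathrm{GL}_k(\R)$ be continuous. Suppose that, for every primitive $\Gamma\subseteq\Z^k$, the function $\ell_\Gamma$ is $(C,\alpha)$-good on $\tilde I$ and $\sup_I\ell_\Gamma\ge\varrho^{\rk\Gamma}$. Then for $0<\eps\le\varrho$, the set of $s\in I$ such that $h(s)\Z^k$ has a non-zero vector shorter than $\eps$ has measure $O_k(C(\eps/\varrho)^\alpha)$.
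\end{theorem}

Let $t$ be large, $Q=2^t$ and $\bdel\in\cD(\psi(Q))$. There are $O(t^{n-1})$ such $\bdel$. Put
\[
V=Q\delta_1\cdots\delta_n,\qquad\delta_*=\min_i\delta_i,\qquad K=Q^{1/(2n)}.
\]
Then $t^{-N}\ll V\le1$ and $\delta_*\le K^{-2}$. Call $\bxi\in\Z^n$ \emph{resonant} at $(s,\bdel)$ if
\[
|\xi_i|\le1/\delta_i\ \ \forall i,\qquad\|\bxi\cdot\bff(s)\|\le1/Q,\qquad|\bxi\cdot\bff'(s)|\le1/(K\delta_*).
\]

\begin{lemma}\label{resonant}
There are $\kappa=\kappa(n)>0$ and sets $G_t\subseteq I$, with $|I\setminus G_t|\ll t^{-2}$, such that the following holds for large $t$. If $s\in G_t$, $\bdel\in\cD(\psi(Q))$ and $\bxi$ is resonant at $(s,\bdel)$, then $\rho(\bxi)\le t^\kappa/Q$. If $\cL$ satisfies $L(2N^4)$, then moreover $\bxi=\bzero$.
\end{lemma}

\begin{proof}
It suffices to treat one $\bdel$, with an exceptional set of measure $O(t^{-N})$. Relabel so that $\delta_1\le\dots\le\delta_n$. For $\bv=(\xi_0,\bxi)$ let
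\[
h(s)\bv=\big(Q\phi_\bv(\bff(s)),\ K\delta_1\,\bxi\cdot\bff'(s),\ \delta_2\xi_2,\dots,\delta_n\xi_n\big).
\]
Apply $h(s)$ to a basis of a sublattice. By constant column operations, each maximal minor of the resulting matrix is a function $\phi\circ\bff$ or a Wronskian as in (M3). So all $\ell_\Gamma$ are $(O(1),1/(2n))$-good.

Put $c(\Gamma)=\sup_I\ell_\Gamma$ and $Z=t^{2nN^2}$. Choose a primitive $\Gamma\subseteq\Z^N$, possibly zero, that minimises $c(\Gamma)Z^{-\rk\Gamma}$, and let $k=\rk\Gamma$. Comparison with $\{\bzero\}$ gives $c(\Gamma)\le Z^k$.

\emph{Step 1: $\Gamma$ does not contain $\be_0=(1,\bzero)$.} Otherwise $\Gamma=\Z\be_0\oplus\Gamma_1$ with $\Gamma_1\subseteq\Z^n$ primitive. If $\be_1\in\Gamma_1$, then some minor using the first two rows is $\gg QK\delta_1\cdots\delta_n=KV$. If $\be_1\notin\Gamma_1$, then $\Gamma_1$ projects injectively to the last $n-1$ coordinates, and some minor is at least $Q\delta_2\cdots\delta_n\ge KV$. Both contradict $c(\Gamma)\le Z^k$ for large $t$. In particular $k\le n$.

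\emph{Step 2: resonant vectors come from $\Gamma$.} Consider the map
\[
\Z^N/\Gamma\longrightarrow\R^N/h(s)(\R\Gamma)
\]
induced by $h(s)$ and multiplied by $\ell_\Gamma(s)/c(\Gamma)$, a factor which is at most $1$ on $I$. Identify the target isometrically with $\R^{N-k}$, continuously in $s$. A primitive subgroup $\Gamma'/\Gamma$ of rank $j\ge1$ then has covolume
\[
(\ell_\Gamma(s)/c(\Gamma))^{j-1}\,\ell_{\Gamma'}(s)/c(\Gamma).
\]
On any interval, the supremum of a product of at most $N$ good functions is comparable to the product of their suprema, since each factor is comparable to its supremum on most of the interval. It follows that this covolume is $(O(1),1/(2nN))$-good, and that its supremum on $I$ is $\gg c(\Gamma')/c(\Gamma)\ge Z^j$. By Theorem \ref{qnd}, outside a set of measure $\ll Z^{-1/(2nN)}=t^{-N}$, every $\bv\in\Z^N$ with $|h(s)\bv|\le1$ lies in $\Gamma$. Every resonant $\bxi$ extends to such a $\bv$. If $k=0$ we are done.

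\emph{Step 3: the vectors of $\Gamma$.} Let $k\ge1$. By Step 1, the map $\bv\mapsto\bdel\bxi=(\delta_i\xi_i)_{i\le n}$ is injective on $\Gamma$. Let its image have covolume $c_0$ and successive minima $\lambda=\lambda_1\le\dots\le\lambda_k$, so that $c_0\asymp\lambda_1\cdots\lambda_k$. Since $|f_1'|\gg1$ and $\delta_1=\delta_*$, we have $|h(s)\bv|\gg|(Q\phi_\bv(\bff(s)),\bdel\bxi)|$. The vectors on the right form the graph of a linear functional over a lattice of covolume $c_0$. Hence \eqref{sup} gives
\begin{equation}\label{covol}
Z^k\ge c(\Gamma)\gg c_0\max\big(1,Q\rho(\bxi)/|\bdel\bxi|\big)\qquad(\bzero\ne\bv\in\Gamma).
\end{equation}
In particular $\lambda\ll Z$.

Let $\bxi^*$ realise the first minimum, and put $P=\prod_i\max(1,\lambda/\delta_i)\ge H(\bxi^*)$. No $j$ independent vectors are supported on $j-1$ coordinates, so $\lambda_j\ge\max(\lambda,\delta_j)$. Therefore
\[
Qc_0\gg Q\prod_{j\le k}\max(\lambda,\delta_j)\gg VPZ^{k-n},
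\]
and \eqref{covol} yields
\begin{equation}\label{key}
VP\rho(\bxi^*)\ll\lambda Z^n.
\end{equation}
As $\log P\ll t$, Hypothesis $L(-n(n-1))$ gives $P\rho(\bxi^*)\gg t^{-n^2}$. So $\lambda\ge t^{-O_n(1)}$, and hence $c_0\ge t^{-O_n(1)}$. Now \eqref{covol} gives $Q\rho(\bxi)\le t^\kappa$ for all $\bv\in\Gamma$ with $|\bdel\bxi|\le1$.

Finally, $P\ge\lambda/\delta_1\ge K$. So $L(2N^4)$ would give $P\rho(\bxi^*)\gg(\log2P)^{2N^4}\gg t^{2N^4}$. Then \eqref{key} would give $t^{2N^4-N}\ll Z^N=t^{2nN^3}$, which is false for large $t$. Thus $k=0$ under that hypothesis.
\end{proof}

\subsection{Convergence}
Partition $I$ into dyadic intervals of length $2^{-\lceil\kappa\log_2t\rceil}$. Put
\[
M_t(s)=m(Q,\psi(Q),\bff(s^*),Qt^{-\kappa}),
\]
where $s^*$ is the left endpoint of the interval containing $s$. We set $M_t=0$ for the finitely many $t$ that are not large. By doubling, replacing $s^*$ by $s$ changes $M_t(s)$ by a bounded factor. If $\rho(\bxi)\le1$, then the third condition for resonance is automatic. So Lemma \ref{resonant} gives
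\begin{equation}\label{allY}
m(Q,\psi(Q),\bff(s),Y)\asymp M_t(s)\qquad(s\in G_t,\ 1\le Y\le Qt^{-\kappa}).
\end{equation}
Almost every $s$ lies in $G_t$ for all large $t$. Taking $Y=1$ and using Lemma \ref{dual}, we see that for almost every $s$,
\begin{equation}\label{same}
\Sigma_\psi(\bff(s))<\infty\iff\sum_tM_t(s)<\infty.
\end{equation}

\begin{lemma}\label{first}
Let $t$ be large, and let $J$ be an interval of length at least $1/Q$ on which $M_t$ is constant. Uniformly in $\bz\in\R^n$,
\[
\sum_{Q\le q<2Q}|\{s\in J\cap G_t:\Pi(q\bff(s)+\bz)<\psi(Q)\}|\ll|J|\,M_t(J).
\]
\end{lemma}

\begin{proof}
Fix $\bdel\in\cD(\psi(Q))$, and cut $J$ into pieces of length $\asymp K\delta_*/Q$. Consider a piece containing a point $s_0\in G_t$. On it, $q\bff(s)$ differs from its linearisation at $s_0$ by $O(K^2\delta_*^2/Q)=O(\delta_*)$. So the vectors $(q,\bp)\in\Z^N$ with $Q\le q<2Q$, for which $q\bff(s)+\bz-\bp\in\mathrm B(\bdel)$ somewhere on the piece, lie in a translate of a bounded dilate of
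\[
\cK=\{(q,\bp)\in\R^N:|q|\le Q,\ \ q\bff(s_0)-\bp\in\mathrm B(\bdel)+[-K\delta_*,K\delta_*]\bff'(s_0)\}.
\]
Their number is therefore $O(\#(\cK\cap\Z^N))$.

Every symmetric convex body satisfies $\#(\cK\cap\Z^N)\asymp_N\vol(\cK)\,\#(\cK^*\cap\Z^N)$, where $\cK^*$ is the polar body \cite{GS}. Here $\vol(\cK)\asymp KV$, and distinct points $(\xi_0,\bxi)\in\cK^*\cap\Z^N$ give distinct resonant vectors $\bxi$. As $|f_i'|\gg1$, each $(q,\bp)$ accounts for a set of $s$ of measure $O(\delta_*/Q)$. So the piece contributes $O(V)$ times its length times the number of vectors resonant at $(s_0,\bdel)$. By Lemma \ref{resonant} and doubling, that number is $O(\#\Xi(\bdel))$, with the parameters defining $M_t(J)$. Sum over the pieces and over $\bdel$.
\end{proof}

Fix $\bgam$ and $R>0$. The set $F_t=\{s:\sum_{u\le t}M_u(s)\le R\}$ is a union of intervals of the $t$-th partition. By Lemma \ref{first}, summing over large $t$,
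\[
\sum_t\sum_{2^t\le q<2^{t+1}}|\{s\in F_t\cap G_t:\Pi(q\bff(s)-\bgam)<\psi(q)\}|\ll\sum_t\int_{F_t}M_t\le R.
\]
By the Borel--Cantelli lemma, almost no $s$ with $\sum_tM_t(s)\le R$ has $\bff(s)\in\cW(\psi,\bgam)$. Letting $R\to\infty$, and using \eqref{same} and Lemma \ref{fibre}, we obtain the inclusion in Theorem \ref{main}(a).

\begin{proof}[Proof of Corollary \ref{logs}]
Under $L(2N^4)$ the subspace is oblique, and Lemma \ref{resonant} gives $M_t(s)\ll2^t\psi(2^t)t^{n-1}$ on $G_t$. So $\Sigma_\psi<\infty$ almost everywhere, and the inclusion applies. The converse is Lemma \ref{necessary}(iii).
\end{proof}

\subsection{A second moment estimate}
Let $c=1/(10n)$, and let $c'\in(0,c)$ be small in terms of $n$. Put
\[
T_j=(1+c)^j,\qquad Y_j=2^{(1-c)T_j},\qquad w_j=2^{-\lceil2cT_j\rceil},\qquad\omega_j=2^{-c'T_j}
\]
and
\[
S_j=\sum_{T_j\le t<T_{j+1}}M_t,\qquad\pi_j=\frac{S_j}{1+S_1+\dots+S_j}.
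\]
For large $j$, the functions $M_t$ with $t<T_{j+1}$ are constant on dyadic intervals of length $w_j$.

Let $G^{(j)}$ be the set of $s$ which lie in $G_t$ for all $T_j/(2n)\le t<T_{j+1}$ and which satisfy
\begin{equation}\label{dioph}
\|\bxi\cdot\bff(s)\|\ge Y_j^{-1/2}\qquad(\bxi\in\Z^n,\ 0<|\bxi|\le\omega_j^{-N}).
\end{equation}
These $\bxi$ have $\rho(\bxi)\gg\omega_j^{N^2}$. By \eqref{sup} and (M2), the condition \eqref{dioph} fails on a set of measure $\ll\omega_j^{-2N^2}Y_j^{-1/(2n)}$. Thus $|I\setminus G^{(j)}|\ll1/T_j$.

Call a dyadic interval $J$ of length $w_j$ \emph{typical} if $|J\cap G^{(j)}|\ge|J|/2$. Almost every $s$ lies in a typical interval for all large $j$. Finally, let
\[
E_j(s)=\{\bgam\in\T^n:\Pi(q\bff(s)-\bgam)<\psi(q)/2\text{ for some }Y_j^{1/2}\le q\le2^{T_{j+1}}\}.
\]

\begin{lemma}\label{second}
Let $j$ be large, let $J$ be typical, and let $\Omega\subseteq\T^n$ be any cube of radius $\omega_j$. Then $\nu_{Y_j}(\Omega)\asymp\omega_j^n$ and
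\[
\frac1{|J|}\int_J\nu_{Y_j}(E_j(s)\mid\Omega)\,ds\gg\pi_j(J).
\]
\end{lemma}

\begin{proof}
Write $G=J\cap G^{(j)}$, and abbreviate $S_i(J)$ to $S_i$. There is a constant $C\ge1$ with the following property. If $s\in I$, $\sigma\in\Z$ and $|\sigma|\le Y'$, then the translate of $\nu_{Y'}$ by $\sigma\bff(s)$ is at most a constant times $\nu_{CY'}$. Put $Y=\lfloor Y_j/C^2\rfloor$ and $\nu=\nu_{CY}$.

For $q\ge Y$ let $\psi^*(q)=\psi(2^t)/2$, where $t$ is the least integer in $[T_j,T_{j+1})$ with $2^t\ge2q$. Put $\psi^*(q)=0$ if there is no such $t$. Define
\[
F(s,\bgam)=\#\{q\ge Y:\Pi(q\bff(s)-\bgam)<\psi^*(q)\}.
\]

\emph{The first moment.} Let $s\in G$. For any constant $C'\ge1$, Lemma \ref{dual} and \eqref{allY} give
\begin{equation}\label{upper}
\int F(s,\bgam)\,d\nu_{C'Y}(\bgam)\ll S_j.
\end{equation}
For $T_j\le t<T_{j+1}$, the same results, the symmetry of $\nu_Y$ and translation by $Y\bff(s)$ give
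\begin{align*}
M_t(s)&\ll\sum_{0\le q\le2^{t-2}}\nu_Y\{\bgam:\Pi(q\bff(s)-\bgam)<\psi(2^t)/2\}\\
&\ll\sum_{Y\le q\le2^{t-1}}\nu\{\bgam:\Pi(q\bff(s)-\bgam)<\psi(2^t)/2\}.
\end{align*}
Sum over $t$. Since $\psi(2^{t+1})\le2^{-1/2}\psi(2^t)$, Lemma \ref{remez} shows that for each $q$ the least admissible $t$ dominates. Hence
\begin{equation}\label{lower}
\int F(s,\bgam)\,d\nu(\bgam)\gg S_j.
\end{equation}

\emph{The second moment.} Put
\[
F'(s,\by)=1+\#\{1\le k<2^{T_{j+1}}:\Pi(k\bff(s)+\by)<\min(\psi(k),2^{-T_j})\}.
\]
We claim that, uniformly in $\by$,
\begin{equation}\label{later}
\frac1{|J|}\int_GF'(s,\by)\,ds\ll1+S_1+\dots+S_j.
\end{equation}
The ranges $2^t\le k<2^{t+1}$ with $t\ge T_j/(2n)$ are covered by Lemma \ref{first}. For each smaller $k$, a solution has $\|kf_i(s)+y_i\|\le2^{-T_j/n}$ for some $i$, and this defines a set of measure $O(2^{-T_j/n})$. Such $k$ contribute $\ll2^{-T_j/(2n)}/w_j\ll1$. This proves \eqref{later}.

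Writing two solutions as $q$ and $q+k$, and putting $\by_q=q\bff(s)-\bgam$, we have
\[
F(s,\bgam)^2\le2\sum_{q\ge Y}1_{\Pi(\by_q)<\psi^*(q)}\,F'(s,\by_q).
\]
Fix $s_0\in G$. If $s\in J$ and $\psi^*(q)>0$, then $q(\bff(s)-\bff(s_0))$ is parallel to $\cL$ and has length $\ll2^{T_{j+1}}w_j\ll Y$. So the law of $\by_q$ under $\nu$ is at most a constant times the law of $q\bff(s_0)-\bgam$ under $\nu_{C'Y}$, for a constant $C'$. The latter law does not depend on $s$. We may therefore integrate in $s$ first, and \eqref{later} and \eqref{upper} give
\[
\frac1{|J|}\int_G\int F^2\,d\nu\,ds\ll S_j(1+S_1+\dots+S_j).
\]
By \eqref{lower} and the Cauchy--Schwarz inequality,
\begin{equation}\label{PZ}
\frac1{|J|}\int_G\nu\{\bgam:F(s,\bgam)>0\}\,ds\gg\pi_j(J).
\end{equation}

\emph{Localisation.} Let $s\in G$. Consider $\nu_{Y_j}$, and the uniform measure on the points $\sigma\bff(s)$ with $0\le\sigma<Y$. At the frequencies in \eqref{dioph}, their Fourier coefficients are $\ll1/(Y_j\rho(\bxi))$ and $\ll1/(Y\|\bxi\cdot\bff(s)\|)$ respectively, and both are $O(Y^{-1/2})$. By the Erd\H os--Tur\'an--Koksma inequality, both measures have discrepancy $O(\omega_j^N)$. So both give $\Omega$ mass $\asymp\omega_j^n$.

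Suppose that $q$ is counted by $F(s,\bgam)$ and that $0\le\sigma<Y$. Then $\psi^*(q)\le\psi(q+\sigma)/2$, so $q+\sigma$ witnesses that $\bgam+\sigma\bff(s)\in E_j(s)$. Hence
\begin{align*}
\nu_{Y_j}(E_j(s)\cap\Omega)&\gg\frac1Y\sum_{0\le\sigma<Y}\nu\{\bgam:F(s,\bgam)>0,\ \bgam+\sigma\bff(s)\in\Omega\}\\
&\gg\omega_j^n\,\nu\{\bgam:F(s,\bgam)>0\}.
\end{align*}
Now apply \eqref{PZ}.
\end{proof}

\subsection{Construction of the shift}
Choose an integer $g$ with $c'T_{j+g}\ge3T_{j+1}$ for all $j$. Toss a fair coin for each large $j$. Select $j$ if its coin shows heads and the next $g$ coins show tails, and let $j_1<j_2<\cdots$ be the selected indices. Their gaps exceed $g$. Selections within a residue class modulo $g+1$ are independent and equally likely. So for each $s$ with $\sum_tM_t(s)=\infty$, the Abel--Dini theorem gives $\sum_i\pi_{j_i}(s)=\infty$ almost surely.

Start from any $\bgam_0\in\T^n$. Draw $\bgam_i$ from $\nu_{Y_{j_i}}$, conditioned on the cube of radius $\omega_{j_i}$ centred at $\bgam_{i-1}$. The limit $\bgam$ is within $2\omega_{j_{i+1}}$ of $\bgam_i$. Its law does not depend on the curve.

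Condition on the coins, and let $s$ be uniform in $I$ and independent of the $\bgam_i$. Let $J_i$ be the dyadic interval of length $w_{j_i}$ containing $s$. Let $A_i$ be the event that $\bgam_i\in E_{j_i}(s')$ for some $s'\in J_{i+1}$. It belongs to the $\sigma$-algebra $\mathcal F_i$ generated by $J_{i+1},\bgam_1,\dots,\bgam_i$. By Lemma \ref{second},
\[
\mathbb P(A_i\mid\mathcal F_{i-1})\gg\pi_{j_i}(s)
\]
whenever $i$ is large and $J_i$ is typical. By L\'evy's conditional Borel--Cantelli lemma, infinitely many $A_i$ occur almost surely on the event $\sum_i\pi_{j_i}(s)=\infty$.

Both $w_{j_{i+1}}$ and $\omega_{j_{i+1}}$ are at most $2^{-3T_{j_i+1}}$, and $\Pi$ is Lipschitz. So if $A_i$ occurs with $i$ large, then some $q\ge Y_{j_i}^{1/2}$ satisfies
\[
\Pi(q\bff(s)-\bgam)<\psi(q)/2+O(q^{-2})<\psi(q).
\]
By \eqref{same} and Lemma \ref{fibre}, almost every $\bx\in\cM$ with $\Sigma_\psi(\bx)=\infty$ lies in $\cW(\psi,\bgam)$ almost surely. By Fubini's theorem, almost every outcome $\bgam$ gives equality in Theorem \ref{main}(a). Starting the coin tosses late places $\bgam$ as close to $\bgam_0$ as we wish. This completes the proof of Theorem \ref{main}. \qed

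\section{The flat setting}\label{secflat}

\subsection{A series independent of the point}
Write $m(Q,\beta)=m(Q,\beta,\ba_0,Q)$. It involves exactly those $\bxi$ with $\rho(\bxi)\le1/Q$.

\begin{lemma}\label{flatseries}
Let $\cL$ be oblique and $\psi$ regular. If $\sum_tm(2^t,\psi(2^t))<\infty$, then $\cW(\psi,\bgam)$ is null in $\cL$ for all $\bgam$. If $\cL$ is inhomogeneously convergent Gallagher, then this series converges.
\end{lemma}

\begin{proof}
Let $q$ be uniform in $\Z\cap[Q,2Q)$, and let $\bx$ be uniform in a fixed ball of $\cL$. The law of $q\bx$ is at most a constant times $\nu_{CQ}$, for a constant $C$. By Lemma \ref{dual}, the expected number of $q\in[Q,2Q)$ with $\Pi(q\bx-\bgam)<\psi(Q)$ is
\[
\ll Q\,m(1,\psi(Q),\bzero,CQ)\ll m(Q,\psi(Q)).
\]
The Borel--Cantelli lemma gives the first assertion. For $\bx\in\cL$ we have $\|\bxi\cdot\bx\|\ll_\bx\rho(\bxi)$, so $m(Q,\beta)\ll_\bx m(Q,\beta,\bx,1)$. The second assertion thus follows from Theorem \ref{main}(b).
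\end{proof}

\subsection{Proof of Theorem \ref{flat}}
If $\cL$ is not oblique, then the pigeonhole principle gives $X_t\ll2^tt^{n-1}$. The series then diverges, in agreement with Lemma \ref{necessary}(ii). So let $\cL$ be oblique.

Let $\cN(Q,X)$ count the non-zero $\bxi$ with $\rho(\bxi)\le1/Q$ and $H(\bxi)\le X$. Their lifts form a union of sets $\{\bv,2\bv,\dots,k\bv\}$ with $\bv$ primitive. Lengthening each of these by an integer factor $J\le Q/4$ gives
\begin{equation}\label{rays}
\cN(Q/J,J^nX)\ge J\,\cN(Q,X).
\end{equation}

Suppose that the series converges. By Lemma \ref{major}, any convergent function has a regular majorant $\psi$ with
\[
\psi(2^t)\ge\sum_{0\le j\le t-2}4^{-j}/X_{t-j}.
\]
Let $t$ be large, $j\ge0$ and $X<2^{-(n+2)j}/\psi(2^t)$. If $j\le t-2$, then $2^{nj}X<X_{t-j}$, and \eqref{rays} gives $\cN(2^t,X)\le2^{-j}t^{n-1}$. If $j>t-2$, then $X<1$. By Lemma \ref{dual},
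\[
m(2^t,\psi(2^t))\ll2^t\psi(2^t)\,t^{n-1}\Big(1+\sum_{j\ge0}2^{-j}(j+1)^{n-1}\Big).
\]
This is summable in $t$, and Lemma \ref{flatseries} applies.

Suppose instead that the series diverges. Put $a_t=\min(1,2^tt^{n-1}/X_t)$, and let $J_t$ be the largest power of two with $J_t^n\le1+a_1+\dots+a_t$. Then $\sum a_tJ_t^{-n}=\infty$ and $\sum a_tJ_t^{-N}<\infty$. Set
\[
Q_t=\frac{2^t}{J_t},\qquad\beta_t=\frac{a_t}{2J_t^n2^tt^{n-1}}\le\frac1{2J_t^nX_t}.
\]
Lemma \ref{major} gives a regular $\psi$ with $\psi(Q_t)>\beta_t$. For large $t$ with $a_t>0$, Lemma \ref{dual} and \eqref{rays} give
\[
m(Q_t,\psi(Q_t))\gg m(Q_t,\beta_t)\gg Q_t\beta_tJ_tt^{n-1}\gg a_tJ_t^{-n}.
\]
The map $t\mapsto Q_t$ is eventually at most two-to-one. So the series in Lemma \ref{flatseries} diverges. \qed

\subsection{Sparse families of vectors}
The next two sections use the following estimate.

\begin{lemma}\label{sparse}
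Fix $0<\sigma<1$, and let $R,\theta>0$. Let $\Xi\subseteq\Z^n$ carry weights $b(\bxi)>0$ such that $\#\{\bxi\in\Xi:H(\bxi)b(\bxi)\le y\}\ll(Ry)^\sigma$ for all $y>0$. Then
\[
\sum_{\bxi\in\Xi}\ \sum_{\substack{t:\ 2^tb(\bxi)\le1\\2^t\psi(2^t)\le\theta}}2^t\psi(2^t)\log_+^{n-1}\frac1{H(\bxi)\psi(2^t)}\ll\theta^{1-\sigma}R^\sigma.
\]
\end{lemma}

\begin{proof}
For $0<\tau\le1$ we have $\log_+^{n-1}u\ll_\tau u^\tau$, so the inner sum is $\ll_\tau\theta^{1-\tau}(Hb)^{-\tau}$. Take $\tau=\sigma/2$ if $Hb\le1/\theta$, and $\tau=1$ otherwise. Then sum over dyadic ranges of $Hb$.
\end{proof}

\section{Proof of Theorem \ref{codim1}}\label{sechyp}
Parametrise \eqref{hyp} by $x_2,\dots,x_n$. Suppose that $\bxi\ne\bzero$ and $\rho(\bxi)<1/2$. Then $h=|\xi_1|\ge1$ determines $\bxi$ up to sign, and
\[
\xi_{r+1}=\dots=\xi_n=0,\qquad H(\bxi)\asymp h^r,\qquad\rho(\bxi)=\|h\balp\|.
\]
So \eqref{hypseries} implies $L(-n(n-1))$. By Lemma \ref{necessary}(iii), we may assume that hypothesis throughout.

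Call $h$ \emph{primitive} if the lift of this $\bxi$ is primitive. If $h<h'$ are primitive, then a non-zero $2\times2$ minor of their lifts gives
\begin{equation}\label{gap}
1\le h\|h'\balp\|+h'\|h\balp\|.
\end{equation}
Let $h_1<h_2<\cdots$ be the large primitive integers with $\|h\balp\|\le h^{-3/2}$, and let $\bv_j$ be corresponding lifts. Put
\[
t_j=\log h_j,\qquad R_j=h_j^{-r}\|h_j\balp\|^{-1}.
\]
By \eqref{gap}, $h_{j+1}\gg h_j^{3/2}$, so $t_j$ grows at least geometrically.

We claim that \eqref{hypseries} is equivalent to
\begin{equation}\label{special}
\sum_jR_jt_j^{-r(n-1)}<\infty.
\end{equation}
The terms with $\|h\balp\|\ge1/(8h)$ have a finite sum, since $r\ge2$. Any other $h$ is $kh'$, where $h'$ is primitive and $\|h\balp\|=k\|h'\balp\|$, and the sum over $k$ is comparable to its first term. By \eqref{gap}, each dyadic range contains at most one such $h'$. Those which are not among the $h_j$ contribute $O(h'^{-1/2})$ each. This proves the claim.

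\subsection{Sufficiency}
Assume \eqref{special}. Let $\psi$ be regular and let $\bff$ be a model curve. A non-zero $\bxi$ contributing to $M_t$ has $H(\bxi)\ll2^tt^N$ and $\rho(\bxi)\le t^\kappa2^{-t}$. For large $t$, its lift is therefore $k\bv_j$ for some $k$ and $j$. Since $\|h_j\balp\|\gg h_j^{-r-1}$, we have $t\asymp t_j$.

Let $\theta_j$ be the maximum of $2^t\psi(2^t)$ over this range of $t$. The ranges have bounded overlap, so $\sum_j\theta_jt_j^{n-1}<\infty$. Apply Lemma \ref{sparse} to the multiples of $\bv_j$, with $b=|k\phi_{\bv_j}(\bff(s))|$ and $\sigma=1/(r+1)$. Their contribution to $\sum_tM_t(s)$ is
\[
\ll\theta_j^{r/(r+1)}\big(h_j^r|\phi_{\bv_j}(\bff(s))|\big)^{-1/(r+1)}.
\]
On $\cL$, the function $\phi_{\bv_j}$ depends only on the $r-1$ coordinates $x_2,\dots,x_r$. By (M2) and \eqref{sup}, the integral of the last expression over $I$ is
\[
\ll\theta_j^{r/(r+1)}R_j^{1/(r+1)}=(\theta_jt_j^{n-1})^{r/(r+1)}(R_jt_j^{-r(n-1)})^{1/(r+1)}.
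\]
This is summable by H\"older's inequality. Thus $\Sigma_\psi<\infty$ almost everywhere on $\cM$, and Theorem \ref{main} applies.

\subsection{Necessity}
Suppose that \eqref{special} fails. Put
\[
b_j=\min(1,R_jt_j^{-r(n-1)}),\qquad\eps_j=(1+b_1+\dots+b_j)^{-1/r},\qquad\pi_j=b_j\eps_j^r.
\]
Then $\sum\pi_j=\infty$ and $\sum\pi_j\eps_j<\infty$. Discard the indices with $\pi_j<j^{-2}$. For the others, write $h=h_j$ and set
\[
\delta_j=\eps_jt_j^{1-n}/h,\qquad Q_j=\pi_jh\delta_j^{1-r}.
\]
Then $\delta_j=h^{-1+o(1)}$, $Q_j=h^{r+o(1)}$, and
\[
Q_j\|h\balp\|\le h\delta_j,\qquad Q_j\delta_j^rt_j^{n-1}=\pi_j\eps_j.
\]
Let $\psi$ be given by Lemma \ref{major} for the pairs $(Q_j,C_j\delta_j^r)$, where $C_j\to\infty$ slowly.

Let $\bff$ be a model curve and $s\in I$. Write $y_i=qf_i(s)-p_i$. Apply Minkowski's theorem to the lattice from the proof of Lemma \ref{necessary}(iii), for the vector $\bv_j$. It has index at most $h$, so there is a solution with $1\le q\le Q_j$ and
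\[
|y_2|\le\delta_j/\pi_j,\qquad|y_i-y_2f_i'(s)/f_2'(s)|\le\delta_j\quad(3\le i\le r).
\]
Let $s'$ be within $\delta_j/q$ of $s-y_2/(qf_2'(s))$. As $\delta_j\le\pi_j^2$ for large $j$, Taylor's theorem gives $|qf_i(s')-p_i|\ll\delta_j$ for $2\le i\le r$. The linear relation defining the lattice, with $Q_j\|h\balp\|\le h\delta_j$, gives the same bound for $i=1$. Thus $\Pi(q\bff(s'))\le C_j\delta_j^r$ for large $j$.

Let $\ell_j$ be the largest power of two not exceeding $\delta_j/(2Q_j)$. Let $U_j$ be the union of those dyadic intervals of length $\ell_j$ throughout which $\min_{q\le Q_j}\Pi(q\bff)\le C_j\delta_j^r$. We have shown that every $s\in I$ is the centre of an interval of length $O(\delta_j/\pi_j)$ in which $U_j$ has density $\gg\pi_j$. By Vitali's covering lemma, $U_j$ has density $\gg\pi_j$ in every subinterval of $I$ of length at least $h_j^{-1/2}$.

Choose $g$ with $\ell_j\ge h_{j+g}^{-1/2}$ for large $j$, and a residue class modulo $g$ on which $\sum\pi_j$ diverges. By the conditional Borel--Cantelli lemma, almost every $s$ lies in infinitely many $U_j$. By Lemmas \ref{major} and \ref{fibre}, almost every point of $\cM$ lies in $\cW(\psi,\bzero)$. \qed

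\section{Proof of Theorem \ref{counter}}\label{seccounter}
Let $d=n-2\ge4$. For a real $2\times(d+1)$ matrix $B$, put
\[
\cL_B=\{(\bu,B(1,\bu)^T):\bu\in\R^d\}.
\]
For a row vector $\bv=(v_0,\dots,v_n)=(\bv',\bzet)\in\R^{d+1}\times\R^2$, put $\rho_B(\bv)=|\bv'+\bzet B|$. If $\bv$ is the lift of $\bxi$, then this equals $\rho(\bxi)$. We also write $H(\bv)=H(v_1,\dots,v_n)$.

Fix a closed ball $\mathcal U$ of matrices for which the coordinates $v_1,\dots,v_n$ are pairwise independent on the plane $\{\rho_B=0\}$. For $B\in\mathcal U$ the subspace $\cL_B$ is oblique, and
\begin{equation}\label{height}
H(\bv)\gg|\bv|^{n-1}\qquad\text{if }\bv\in\Z^N\text{ and }\rho_B(\bv)\le1.
\end{equation}
Call $B$ \emph{admissible} if it lies in the interior of $\mathcal U$, has entries in $\Q(\sqrt2)$, and has $\rho_B(\bv)\ne0$ for all non-zero $\bv\in\Z^N$. Liouville's inequality then gives $\rho_B(\bv)\gg_B|\bv|^{-1}$.

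Choose irrational $s_j\in\Q(\sqrt2)\cap[0,1]$ such that every $s\in[0,1]$ satisfies $|s-s_j|\le1/j$ infinitely often. Let $B_0$ be admissible; it suffices that its coefficient of $\sqrt2$ have rank two. We construct admissible matrices $B_j$ inductively. Implied constants are independent of $j$ unless indicated.

\subsection{The inductive step}
Choose a basis $\bw^{(1)},\bw^{(2)}$ of the plane $\{\rho_{B_{j-1}}=0\}$ whose $\bzet$-parts are within $1/10$ of the standard basis. Consider the $N$ forms
\[
\ell_0(a,b)=a+b\sqrt2,\qquad\ell_i(a,b)=aw_i^{(1)}+bw_i^{(2)}\quad(1\le i\le n).
\]
We can arrange that their pairwise determinants are $\gg1$ in absolute value, and that $|\ell_i(a,b)|\ge c_0e^{-4/3}$ for all integers $a,b$ with $e=\max(|a|,|b|)\ge1$. Indeed, each triple $(a,b,i)$ with $i\ge1$ excludes a proportion $O(c_0e^{-7/3})$ of the bases, and the sum of these is small if the constant $c_0$ is.

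Let $h=h_j$ be an integer, very large in terms of $j$, $s_j$ and all previous choices. Choose integer vectors $\bv^{(k)}=h\bw^{(k)}+O(h^{1/15})$, for $k=1,2$, which span a primitive lattice $\Gamma_j$. To do so, first round to the nearest integers. Let $A$ be the matrix whose rows are the two $\bzet$-parts, and let $\Delta=|\det A|\asymp h^2$. Every interval of length $h^{1/15}$ contains an integer coprime to $\Delta$. So we can adjust $v_0^{(1)}$ to be coprime to $\Delta$, and then adjust $v_1^{(2)}$ to make $v_0^{(1)}v_1^{(2)}-v_1^{(1)}v_0^{(2)}$ coprime to $\Delta$.

Let $B_j'$ be the rational matrix with $\rho_{B_j'}=0$ on $\Gamma_j$. Then $B_j'=B_{j-1}+O(h^{-14/15})$, and $\Delta B_j'$ is integral. So $\rho_{B_j'}\ge1/\Delta$ on $\Z^N\setminus\Gamma_j$. Put
\[
t_j=\log h,\qquad R_j=(t_j^{n-1}j^{-1/2})^{(n-1)/2},\qquad\eta_j=1/\lceil h^NR_j\rceil.
\]
Let $\mathbf c_j$ be the row of coefficients of $1,s,\dots,s^d$ in $(s-s_j)^d$, and define
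\[
B_j=B_j'+\eta_j\,hA^{-1}\binom1{\sqrt2}\,\mathbf c_j.
\]
Two entries of $\mathbf c_j$ have the irrational ratio $-ds_j$. So $\bzet B_j$ is not rational for any non-zero $\bzet\in\Z^2$, and $B_j$ is admissible.

If $\bv\in\Z^N$ and $0<|\bv|\le h^{9/20}$, then $|\bv|h^{-14/15}\le|\bv|^{-1}h^{-1/30}$. As $h$ is large,
\begin{equation}\label{stable}
|\rho_{B_j}(\bv)/\rho_{B_{j-1}}(\bv)-1|\le4^{-j}.
\end{equation}
We also claim that
\begin{equation}\label{off}
\rho_{B_j}(\bv)\ge|\bv|^{-14/3}\qquad(\bv\in\Z^N\setminus\Gamma_j,\ |\bv|>h^{9/20}).
\end{equation}
If $|\bv|\le h^{n-1.01}$, then $\rho_{B_j}(\bv)\ge1/\Delta-O(\eta_j|\bv|)\gg h^{-2}\ge|\bv|^{-40/9}$. For larger $\bv$, note that the entries of $B_j$ have a common denominator $O_j(\Delta/\eta_j)$, and conjugates $O_j(1)$. Liouville's inequality gives $\rho_{B_j}(\bv)\ge h^{-2n-6.01}|\bv|^{-1}$. This suffices, because $(2n+6.01)/(n-1.01)<11/3$ for $n\ge6$.

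Now let $\bv=a\bv^{(1)}+b\bv^{(2)}\in\Gamma_j$, with $e=\max(|a|,|b|)\ge1$. Then $\rho_{B_j}(\bv)\asymp\eta_jh|\ell_0(a,b)|$, so
\[
R_jH(\bv)\rho_{B_j}(\bv)\asymp|\ell_0(a,b)|\prod_{i=1}^n\frac{\max(1,|v_i|)}h.
\]
All but at most one of these $N$ factors are $\gg e$. Every factor is $\gg e^{-5/2}$. Indeed, $|v_i|\ge c_0he^{-4/3}-O(h^{1/15}e)$ shows this when $e$ is at most a small multiple of $h^{2/5}$, and otherwise $1/h\gg e^{-5/2}$.

Suppose that $H(\bv)\rho_{B_j}(\bv)\le y$. As $N\ge7$, we obtain
\begin{equation}\label{size}
e^{N/2}\le e^{N-7/2}\ll R_jy.
\end{equation}
Moreover, one of the forms $\ell_0,v_1/h,\dots,v_n/h$ is $O(R_jye^{1-N})$. A dyadic range of $e$ thus contains $\ll\min(e^2,\,e+R_jye^{2-N})$ pairs $(a,b)$. Summing,
\begin{equation}\label{thue}
\#\{\bzero\ne\bv\in\Gamma_j:H(\bv)\rho_{B_j}(\bv)\le y\}\ll(R_jy)^{2/N}.
\end{equation}

Let $B=\lim B_j$. As $h_j$ grows rapidly, we may assume that $|B-B_j|\le\eta_jj^{-d}$. By \eqref{stable}, $\rho_B(\bv)\asymp\rho_{B_j}(\bv)$ for integer vectors with $|\bv|\le h_{j+1}^{9/20}$.

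\subsection{The subspace}
Let $\psi$ be regular and let $t$ be large. For $\cL_B$, consider the lift $\bv$ of a non-zero vector contributing to $m(2^t,\psi(2^t))$. Then $\rho_B(\bv)\le2^{-t}$ and $H(\bv)\ll2^tt^N$. Choose $j$ with $h_j^{9/20}<|\bv|\le h_{j+1}^{9/20}$.

If $\bv\notin\Gamma_j$, then \eqref{height} and \eqref{off} give $|\bv|^{1/3}\ll t^N$, and now \eqref{off} contradicts $\rho_B(\bv)\le2^{-t}$. So $\bv\in\Gamma_j$. Then $H(\bv)\gg h_j$ gives $t\gg t_j$. Also $2^{-t}\gg\eta_jh_j/e$, which with \eqref{size} gives $t\ll t_j$.

Define $\theta_j$ as in \S\ref{sechyp}, so that $\sum\theta_jt_j^{n-1}<\infty$. By \eqref{thue} and Lemma \ref{sparse}, the vectors with a given $j$ contribute
\[
\ll\theta_j^{1-2/N}R_j^{2/N}=(\theta_jt_j^{n-1})^{1-2/N}\big(j^{-(n-1)/4}\big)^{2/N}.
\]
As $n\ge6$, this is summable by H\"older's inequality. By Lemma \ref{flatseries}, $\cL_B$ is inhomogeneously convergent Gallagher.

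\subsection{The curve}
Let $\bu(s)=(1,s,\dots,s^d)^T$ and $\bff(s)=(s,\dots,s^d,B\bu(s))$. This curve has affine hull $\cL_B$. If $s\in[0,1]$ and $|s-s_j|\le1/j$, then
\[
|(B-B_j')\bu(s)|\ll\eta_jj^{-d}.
\]
Define $\delta_j$ and $Q_j$ by $\delta_j^{d+1}=\Delta\eta_jj^{-d}$ and $Q_j\delta_j^d=\Delta$. Then $\delta_j=h_j^{-1+o(1)}$ and $Q_j\eta_jj^{-d}=\delta_j$.

The vectors $(q,\bp)\in\Z^{d+1}$ with $B_j'(q,\bp)^T\in\Z^2$ form a lattice of index at most $\Delta$, because $AB_j'$ is integral. By Minkowski's theorem, one of them has $1\le q\le Q_j$ and $|qs^i-p_i|\le\delta_j$ for $i\le d$. Then every coordinate of $q\bff(s)$ is within $O(\delta_j)$ of an integer, so $\Pi(q\bff(s))\ll\delta_j^n$. Finally,
\[
Q_j\delta_j^nt_j^{n-1}=\Delta\delta_j^2t_j^{n-1}\asymp(R_jj^d)^{-2/(n-1)}t_j^{n-1}=j^{\frac12-\frac{2(n-2)}{n-1}}\le j^{-11/10}.
\]
By Lemma \ref{major} and the choice of the $s_j$, there is a convergent $\psi$ with $\bff([0,1])\subseteq\cW(\psi,\bzero)$. \qed

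\appendix
\section{Reduction to curves}\label{fibring}
The substitution below goes back to Sprind\v zuk; see \cite[Appendix C]{Ber}, \cite[Appendix A]{CSTY} and \cite{Zha}. We use the following case of \cite[Proposition 3.4]{BKM}. Suppose that a family of functions of one variable is compact in $C^l$, and that none of them vanishes to order greater than $l$ at $s_0$. Then they are all $(C,1/l)$-good on one neighbourhood of $s_0$, with one constant $C$.

\begin{proof}[Proof of Lemma \ref{fibre}]
Let $\mathbf g$ be a chart whose derivatives of order at most $l$ at $\bzero$ span $\cL-\ba_0$. Put $\bu(s)=(s^{p_1},s^{p_2},\dots)$, where $p_i=P+(l+1)^i$ and $P$ is a large integer. The monomials in $\bu(s)$ of degree at most $l$ have distinct degrees in $s$, all smaller than those of the other monomials. So the derivatives of $s\mapsto\mathbf g(\bz+\bu(s))$ up to some fixed order span $\cL-\ba_0$ at $(\bz,s)=(\bzero,0)$, and hence for all small $(\bz,s)$.

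Along such a curve, any space of affine functions on $\cL$ has, at each point, a basis vanishing to distinct finite orders. Its Wronskian therefore has isolated zeros. Remove these zeros for each of the finitely many spaces spanned by $1$ and a set of coordinates. At a remaining point, an affine function of $k$ coordinates which is not zero on $\cL$ vanishes to order at most $k$. In particular $f_i'\ne0$ there, as $\cL$ is oblique. A two-dimensional space of affine functions has a basis vanishing to orders $i<j\le n$, so its Wronskian vanishes to order $i+j-1<2n$.

Apply the quoted proposition to the normalised affine functions, and to the Wronskians of orthonormal pairs. A small arc around each remaining point is then a model curve, after an affine change of parameter. Hence, for small $\eps$,
\[
\int_{|\bz|<\eps}\int_{|s|<\eps}1_E(\mathbf g(\bz+\bu(s)))\,ds\,d\bz=0.
\]
Reversing the order of integration shows that $E$ is null near $\mathbf g(\bzero)$. Countably many such neighbourhoods cover almost all of $\cM$.
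\end{proof}

\end{document}
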